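\documentclass[10pt, oneside, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Simes Inequality for Pairwise Comparisons of Any Number of Normal Means, with an Application to Closed Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Simes inequality for the two-sided tests of all pairwise differences in a balanced normal layout with known variance. The result holds for every number of means, every pattern of equalities among them, and every level up to $10\%$. At the $5\%$ level it was previously available for at most $68$ means (\cite{Y08}). As an application, we show that Hommel's procedure controls the familywise error rate for pairwise comparisons in the strong sense, and that the associated simultaneous bounds on the number of false discoveries are valid.
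\end{abstract}

\section{Introduction}

The test of \cite{S86} rejects an intersection of $m$ hypotheses if, for some $r$, the $r$-th smallest $p$-value is at most $r\alpha/m$. The assertion that its size does not exceed $\alpha$ is known as the Simes inequality. The procedures of \cite{Hoc88} and \cite{Hom88} rely on it, as do the Simes-based confidence bounds of \cite{GS11} and, under the global null, the procedure of \cite{BH95}. The inequality holds under independence and under certain forms of positive dependence (\cite{Sar98}, \cite{BY01}). For two-sided tests based on jointly normal statistics it is conjectured to hold for every correlation matrix; see Remark 11 in \cite{CRW}. The companion conjecture on the false discovery rate was recently disproved by \cite{D26}, see also \cite{L26}. These counterexamples involve false null hypotheses and leave the Simes inequality undecided.

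Comparing all pairs among $k$ means is a classical problem that the positive dependence conditions do not cover. The $\binom{k}{2}$ statistics have a singular covariance matrix with correlations of both signs. \cite{WJT99} recommended the Benjamini--Hochberg procedure for this problem on the strength of simulations, and \cite{BY01} noted that it lies outside their theory. The closest result to ours is due to \cite{Y08}. He applied the linear critical values separately to positively dependent subfamilies, and deduced the Simes inequality for balanced pairwise comparisons under a condition on the critical values. For normal statistics and $\alpha=0.05$ this condition is met for at most $68$ means; cf.\ the account in Section 3.1 of \cite{Z26}.

The recent results for general correlation matrices do not remove this restriction. \cite{Z26} proves the inequality for each fixed $m$ at all levels below an unspecified cutoff depending on $m$, and for $m=3$ at and near the $5\%$ level. He also proves it for large $m$ if each statistic is correlated with at most a slowly growing number of others. In the pairwise problem, however, each statistic is correlated with $2(k-2)$ others, a number of order $\sqrt{m}$. \cite{W26} obtains a bound for all dimensions and all correlation matrices, but this bound is $e\alpha$ rather than $\alpha$. To our knowledge, it has thus remained open whether the Simes test of pairwise comparisons is valid for an arbitrary number of means at any conventional level.

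We answer this question affirmatively for all $\alpha\leq 0.1$. The argument starts from the subfamily test of \cite{Y08}, which is valid but need not reject when the Simes test does. Instead of requiring the two tests to agree, we compare two probabilities. The first is the probability that only the Simes test rejects. We show that this can happen only if a large number of $p$-values is small, and we bound its probability by a Brascamp--Lieb inequality. The second is the part of the level that the subfamily test leaves unused. The first quantity is exponentially small in a power of $m$, whereas the second is bounded from below by a negative power of $m$. The constants are good enough for the comparison to succeed for every $k$, and not only for large $k$.

Our result settles only a part of the problems mentioned above. We do not prove the Simes conjecture for general correlation matrices, and we do not prove that the Benjamini--Hochberg procedure controls the false discovery rate when some of the means differ. We also do not treat levels above $0.1$, unbalanced designs, or estimated variances.

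Section \ref{frame} sets out the model and the tests. Section \ref{size} contains the results on size: Subsection \ref{general} gives a bound for an arbitrary correlation matrix, and Subsection \ref{pairs} gives the main theorem. Consequences for multiple testing are drawn in Section \ref{appl}. The proofs are collected in the appendices.

\section{Framework}\label{frame}

\subsection{The model and basic notation}

Let $\mathbf{Y}=(Y_1,\ldots,Y_k)'$, $k\geq 2$, be normally distributed with unknown mean $\mu\in\mathbb{R}^k$. We assume that
\begin{equation}\label{model}
\operatorname{Var}(Y_i-Y_j)=2\sigma^2\quad\text{for all } i\neq j,
\end{equation}
where $\sigma>0$ is known. This covers independent sample means of equal precision, equicorrelated means, and estimated treatment effects in variance-balanced block designs. The variances in (\ref{model}) determine the covariance matrix of the differences, and only differences will be used. Without loss of generality we may hence take $Y_1,\ldots,Y_k$ to be independent with variance one, and we do so throughout.

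Let $\phi$ and $\bar\Phi$ denote the standard normal density and survival function. For $x\geq 0$ set $p(x)=2\bar\Phi(x)$, and let $z:(0,1]\to[0,\infty)$ be the inverse of $p$. For a pair $e=\{i,j\}$ with $i<j$, the hypothesis $H_e:\mu_i=\mu_j$ is tested by means of
\[
T_e=(Y_i-Y_j)/\sqrt{2},\qquad P_e=p(|T_e|).
\]
The set of pairs for which $H_e$ is true is denoted by $I_0=I_0(\mu)$. The vector $\mu$ partitions $\{1,\ldots,k\}$ into \emph{classes} of indices with equal means, and $I_0$ consists of all pairs contained in a class. If $I_0\neq\emptyset$, we write
\begin{equation}\label{mgn}
m=|I_0|,\qquad g=\text{size of a largest class},\qquad n=2m/g .
\end{equation}
Since $m\geq g(g-1)/2$, we have
\begin{equation}\label{gn}
g\leq n+1\qquad\text{and}\qquad 2m\leq n(n+1).
\end{equation}

\subsection{The Simes test and coherent sets}

Let $\mathbf{Z}=(Z_1,\ldots,Z_m)'$ be centered normal with a possibly singular correlation matrix $R$, and fix $\alpha\in(0,1)$.

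\begin{definition}\label{def}
Let $x\in\mathbb{R}^m$, and let $S$ be a nonempty subset of $\{1,\ldots,m\}$. We call $S$ \emph{self-consistent} at $x$ if $p(|x_i|)\leq\alpha|S|/m$ for every $i\in S$. We call $S$ \emph{coherent} at $x$ if $R_{ij}x_ix_j\geq 0$ for all $i,j\in S$.
\end{definition}

The first term is borrowed from \cite{BR08}. The Simes test rejects precisely on the event
\[
\mathcal{A}=\{\text{some set is self-consistent at }\mathbf{Z}\}.
\]
Let $N_i(x)$ be the largest cardinality of a set that contains $i$ and is both coherent and self-consistent at $x$, with $N_i(x)=0$ if there is no such set. Put
\[
N=\max_{1\leq i\leq m}N_i(\mathbf{Z}),\qquad K=|\{i:N_i(\mathbf{Z})>0\}|.
\]
Clearly $K\geq N$ and $\{N>0\}\subseteq\mathcal{A}$. Finally, define
\begin{equation}\label{Delta}
\Delta=\mathrm{E}\left[\frac{K-N}{N}\,\mathbf{1}\{N>0\}\right],\qquad
\varepsilon=\Pr(\mathcal{A}\cap\{N=0\}).
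\end{equation}

\section{Results on the size of the Simes test}\label{size}

\subsection{A result for general correlation matrices}\label{general}

\begin{theorem}\label{thm_general}
For every correlation matrix $R$ and every $\alpha\in(0,1)$ we have
\[
\Pr(\mathcal{A})\leq\alpha-\Delta+\varepsilon .
\]
\end{theorem}

\begin{remark}
The proof shows that $\Pr(N>0)\leq\alpha-\Delta$. The weaker bound $\Pr(N>0)\leq\alpha$ is, in essence, the principle behind the subfamily procedure of \cite{Y08}, and the monotonicity argument we use is of the kind found in \cite{BY01} and \cite{BR08}. What matters for us is to retain $\Delta$. With it, the Simes inequality follows from $\varepsilon\leq\Delta$, and $\varepsilon$ does not have to vanish.
\end{remark}

\subsection{Results for pairwise comparisons}\label{pairs}

We now take $\mathbf{Z}=(T_e)_{e\in I_0}$, and we write $P_{(1)}\leq\cdots\leq P_{(m)}$ for the ordered values of $(P_e)_{e\in I_0}$. The main result is the following.

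\begin{theorem}\label{thm_main}
Let $k\geq 2$, and let $\mu\in\mathbb{R}^k$ be such that $I_0\neq\emptyset$. Then, for every $0<\alpha\leq 0.1$,
\begin{equation}\label{simes}
\Pr\left(P_{(r)}\leq r\alpha/m\ \text{ for some } r=1,\ldots,m\right)\leq\alpha .
\end{equation}
Equality holds if and only if no three coordinates of $\mu$ coincide.
\end{theorem}

The case where all means are equal is the Simes inequality for the full family of $\binom{k}{2}$ comparisons. The other cases are needed for the strong error control in Section \ref{appl}.

The theorem rests on the next two lemmata, which bound the quantities in (\ref{Delta}). Let $Q(x)$ denote the probability that two jointly normal variables with mean zero, variance one, and correlation $-1/2$ are both at least $x$.

\begin{lemma}\label{lem_surplus}
Suppose $g\geq 3$. Then, for every $\alpha\in(0,1)$,
\[
\Delta\geq\frac{6}{m}\,Q\left(z\left(\frac{4\alpha}{3n}\right)\right)>0 .
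\]
If, in addition, $4\alpha/(3n)\leq 0.01$, then $\Delta\geq 12\alpha^4/(n^4m)$.
\end{lemma}

For the second lemma define
\begin{equation}\label{uac}
u=\tfrac12 z(\alpha/m),\qquad a=p(u)/\alpha,\qquad
c=\log(1/\alpha)-1+\alpha+\left(\tfrac12-\alpha\right)a+\tfrac16a^2 .
\end{equation}

\begin{lemma}\label{lem_exception}
Suppose $g\geq 3$ and $0<\alpha\leq 0.1$. If $a\geq 1$, then $\varepsilon=0$. If $a<1$, then
\[
\varepsilon\leq\left(1+\frac{g}{2c}\right)e^{-nac}.
\]
\end{lemma}

\begin{remark}
(i) Both lemmata concern the same configuration, namely three observations from one class with two large consecutive gaps. Such a configuration is the only way in which a self-consistent set can fail to be coherent, and so it accounts for $\varepsilon$. If the two gaps are large enough, it also forces $K>N$, and so it contributes to $\Delta$.

(ii) For fixed $\alpha$ and $m\to\infty$, the number $a$ is of order $m^{-1/4}$ up to logarithmic factors, while $n\geq\sqrt{2m}-1/2$ by (\ref{gn}). It is therefore immediate that $\varepsilon<\Delta$ for large $m$. Lemma \ref{lem_num} in Appendix \ref{app_pairs} shows that this comparison already holds as soon as $a<1$. That lemma is the essential use of the restriction $\alpha\leq 0.1$, and we have no reason to believe that the restriction is necessary.
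\end{remark}

\section{Consequences for multiple testing}\label{appl}

\subsection{Closed testing}

Consider the closed testing procedure (\cite{MPG76}) with Simes local tests. For a nonempty set $I$ of pairs, it rejects $H_I=\bigcap_{e\in I}H_e$ if the level $\alpha$ Simes test based on $(P_e)_{e\in J}$ rejects for every set of pairs $J\supseteq I$. The individual hypotheses rejected in this way are those rejected by the procedure of \cite{Hom88}, and they include those rejected by the procedure of \cite{Hoc88}; see \cite{Hom89}. Following \cite{GS11}, for a set $D$ of pairs let $v(D)$ be the largest cardinality of a nonempty $I\subseteq D$ for which $H_I$ is not rejected, with $v(D)=0$ if there is no such $I$.

\begin{corollary}\label{cor_closed}
Let $k\geq 2$, $\mu\in\mathbb{R}^k$, and $0<\alpha\leq 0.1$. With probability at least $1-\alpha$ the following two statements both hold:
\begin{enumerate}
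\item Neither Hommel's nor Hochberg's procedure rejects a true hypothesis $H_e$.
\item For every set $D$ of pairs we have $|D\cap I_0|\leq v(D)$.
\end{enumerate}
\end{corollary}

Since Part 2 is simultaneous in $D$, this set may be chosen after inspecting the data. Note that the corollary does not require the Simes test to be valid for every set of pairs. Only the set $I_0$ matters.

\subsection{The Benjamini--Hochberg procedure}

Apply the procedure of \cite{BH95} at level $\alpha$ to all $M=\binom{k}{2}$ pairs. Let $\mathrm{FDP}$ denote the proportion of true hypotheses among the rejected ones, with $\mathrm{FDP}=0$ if there is no rejection, and put $\pi_0=|I_0|/M$.

\begin{corollary}\label{cor_bh}
Let $k\geq 2$, $\mu\in\mathbb{R}^k$, and $\alpha\in(0,1)$. For every $x\in(0,1]$ satisfying $\pi_0\alpha/x\leq 0.1$ we have
\[
\Pr(\mathrm{FDP}\geq x)\leq\pi_0\alpha/x .
\]
In particular, if all means are equal and $\alpha\leq 0.1$, the false discovery rate is at most $\alpha$.
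\end{corollary}

The passage from Theorem \ref{thm_main} to this corollary is the linking argument of \cite{Su18}. In the range stated, the corollary removes the factor $e$ from the corresponding bound that \cite{W26} obtains for arbitrary correlations.

\appendix

\section{Appendix: Proof for Section \ref{general}}

\textbf{Proof of Theorem \ref{thm_general}:} Put $\omega_i(x)=1/N_i(x)$ if $N_i(x)>0$, and $\omega_i(x)=0$ otherwise. We first show that
\begin{equation}\label{share}
\mathrm{E}\,\omega_i(\mathbf{Z})\leq\alpha/m\qquad\text{for every } i.
\end{equation}
Write $\mathbf{Z}=\mathbf{W}+R_{\cdot i}Z_i$, where $R_{\cdot i}$ is the $i$-th column of $R$. Then $\mathbf{W}$ is independent of $Z_i$, and $W_i=0$. Fix a value $w$ of $\mathbf{W}$ and set $x(s)=w+R_{\cdot i}s$, so that $x_i(s)=s$.

Let $s>0$, and let $S\ni i$ be coherent and self-consistent at $x(s)$. For $j\in S$ we have $x_j(s)\neq 0$, because $\alpha<1$, and we have $R_{ij}x_j(s)\geq 0$ by coherence. For $s'>s$ the number $x_j(s')=x_j(s)+R_{ij}(s'-s)$ therefore has the same sign as $x_j(s)$, and its absolute value is not smaller. Hence $S$ is coherent and self-consistent at $x(s')$. This shows that $s\mapsto N_i(x(s))$ is nondecreasing on $(0,\infty)$.

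This function is positive for large $s$, since singletons are coherent. Let $r$ be its smallest positive value. If $N_i(x(s))=r$, then $s\geq z(\alpha r/m)$ by self-consistency. By monotonicity, the same inequality holds whenever $N_i(x(s))>0$. Consequently,
\[
\int_0^\infty\omega_i(x(s))\phi(s)\,ds\leq\frac{1}{r}\,\bar\Phi\bigl(z(\alpha r/m)\bigr)=\frac{\alpha}{2m}.
\]
Since $N_i(-x)=N_i(x)$, the same argument applied to $-w$ bounds the integral over $(-\infty,0)$ by $\alpha/(2m)$. Integrating with respect to the distribution of $\mathbf{W}$ gives (\ref{share}).

On the event $\{N>0\}$ exactly $K$ of the numbers $\omega_i(\mathbf{Z})$ are positive, and each of these is at least $1/N$. Summing (\ref{share}) over $i$ thus yields
\[
\Pr(N>0)+\Delta=\mathrm{E}\left[\frac{K}{N}\,\mathbf{1}\{N>0\}\right]\leq\alpha .
\]
As $\Pr(\mathcal{A})=\Pr(N>0)+\varepsilon$, the theorem follows. $\blacksquare$

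\section{Appendix: Proofs and auxiliary results for Section \ref{pairs}}\label{app_pairs}

We ignore the null event on which two of the $Y_i$ are equal. Every pair $e=\{i,j\}$ then has an \emph{upper} and a \emph{lower} index, the upper one being the index of the larger observation. Let $\lambda=\phi/\bar\Phi$. We use the standard facts that $\lambda$ is increasing and that
\begin{equation}\label{mills}
x<\lambda(x)<x+1/x\qquad\text{for } x>0 .
\end{equation}

\begin{lemma}\label{lem_coh}
A nonempty set $S\subseteq I_0$ is coherent at $\mathbf{Z}$ if and only if no index is the upper index of one pair in $S$ and the lower index of another.
\end{lemma}

\textbf{Proof:} Disjoint pairs have correlation zero and impose no condition. Suppose $e=\{i,j\}$ and $f=\{i,l\}$ with $j\neq l$. The product $R_{ef}T_eT_f$ is unchanged if either statistic is defined with the opposite sign, because the correlation then changes sign as well. It hence equals $(Y_i-Y_j)(Y_i-Y_l)/4$. This is negative precisely if $Y_i$ lies between $Y_j$ and $Y_l$. $\blacksquare$

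\begin{lemma}\label{lem_Q}
For $0<t\leq 0.01$ we have $Q(z(t))\geq 0.65\,t^4$.
\end{lemma}

\textbf{Proof:} Write $x=z(t)$, and note that $x^2>6.6$. The bivariate density in the definition of $Q$ is $(\pi\sqrt3)^{-1}\exp\{-\frac23(y_1^2+y_1y_2+y_2^2)\}$. Substituting $y_j=x+s_j$ gives
\[
Q(x)=\frac{e^{-2x^2}}{4\sqrt3\,\pi x^2}\,
\mathrm{E}\exp\left\{-\tfrac23(E_1^2+E_1E_2+E_2^2)\right\},
\]
where $E_1$ and $E_2$ are independent exponential variables with mean $1/(2x)$. By Jensen's inequality the expectation is at least $\exp\{-5/(6x^2)\}$. The first inequality in (\ref{mills}) gives $e^{-x^2/2}\geq tx\sqrt{\pi/2}$. Therefore
\[
Q(x)\geq\frac{\pi}{16\sqrt3}\,x^2e^{-5/(6x^2)}\,t^4\geq 0.113\cdot 6.6\cdot 0.88\,t^4\geq 0.65\,t^4 .\qquad\blacksquare
\]

\textbf{Proof of Lemma \ref{lem_surplus}:} Fix a class $C$ of size $g$, and fix three of its elements. Put $t^*=\alpha(g-1)/m$. Let $\mathcal{B}$ be the event that these three elements can be labeled $i,j,l$ in such a way that
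\[
Y_j-Y_i\geq\sqrt2\,z(t^*)\qquad\text{and}\qquad Y_l-Y_j\geq\sqrt2\,z(t^*).
\]
The six labelings give disjoint events, so that $\Pr(\mathcal{B})=6Q(z(t^*))$. On $\mathcal{B}$ consider the set
\[
S=\bigl\{\{i,h\}:h\in C,\ Y_h\geq Y_j\bigr\}\cup\bigl\{\{h,l\}:h\in C\setminus\{i\},\ Y_h<Y_j\bigr\}.
\]
Each $h\in C\setminus\{i\}$ contributes one pair, and these pairs are distinct. Hence $|S|=g-1$. Every $e\in S$ satisfies $|T_e|\geq z(t^*)$, so that $S$ is self-consistent. All upper indices in $S$ belong to observations that are at least $Y_j$, and all lower indices belong to observations smaller than $Y_j$. By Lemma \ref{lem_coh} the set $S$ is coherent. It contains $\{i,j\}$. The same construction applied to $-\mathbf{Y}$ gives a coherent and self-consistent set containing $\{j,l\}$.

Thus both $\{i,j\}$ and $\{j,l\}$ are counted by $K$. No coherent set contains both of them, again by Lemma \ref{lem_coh}. It follows that $K\geq N+1$ and $1\leq N\leq m$ on $\mathcal{B}$, whence $\Delta\geq\Pr(\mathcal{B})/m$. Since $g\geq 3$,
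\[
t^*=\frac{2\alpha}{n}\,\frac{g-1}{g}\geq\frac{4\alpha}{3n},
\]
which proves the first claim. The second claim follows from Lemma \ref{lem_Q}, because $6\cdot 0.65\cdot(4/3)^4>12$. $\blacksquare$

The next lemma uses the following form of the inequality of \cite{BL76}, which is a special case of Theorem 1 in \cite{CDP15}: If $\mathbf{Z}$ is centered normal with correlation matrix $R$, and if $\rho I_m-R$ is nonnegative definite, then
\begin{equation}\label{BL}
\mathrm{E}\prod_{i=1}^m f_i(Z_i)\leq\prod_{i=1}^m\bigl(\mathrm{E}f_i(Z_i)^{\rho}\bigr)^{1/\rho}
\end{equation}
for all nonnegative measurable functions $f_1,\ldots,f_m$. [We apply this only to bounded step functions. For these, the case of a singular $R$ follows from the nonsingular case by passing to the limit in $(1-\delta)R+\delta I_m$.]

\begin{lemma}\label{lem_count}
Let $V(t)=|\{e\in I_0:P_e\leq t\}|$. For $0<t<x\leq 1$ we have
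\[
\Pr\bigl(V(t)\geq mx\bigr)\leq\exp\left\{-n\left[x\log\frac{x}{t}+(1-x)\log\frac{1-x}{1-t}\right]\right\},
\]
with the convention $0\log 0=0$.
\end{lemma}

\textbf{Proof:} We have $\mathbf{Z}=B\mathbf{Y}/\sqrt2$, where $B$ is the signed incidence matrix of the graph with edge set $I_0$. This graph is a disjoint union of complete graphs, one for each class. The nonzero eigenvalues of its Laplacian $B'B$ are the class sizes that exceed one. The largest eigenvalue of $R=BB'/2$ is therefore $\rho=g/2$, and $m/\rho=n$. For $\theta>0$ apply (\ref{BL}) with $f_e(y)=\exp\{(\theta/\rho)\mathbf{1}\{p(|y|)\leq t\}\}$. Together with Markov's inequality this gives
\[
\Pr\bigl(V(t)\geq mx\bigr)\leq\left[e^{-\theta x}(1-t+te^{\theta})\right]^{n}.
\]
Take $e^{\theta}=x(1-t)/(t(1-x))$ if $x<1$, and let $\theta\to\infty$ if $x=1$. $\blacksquare$

\textbf{Proof of Lemma \ref{lem_exception}:} Suppose that $\mathcal{A}$ occurs and that $N=0$. Singletons are coherent, so no singleton is self-consistent. This means that
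\begin{equation}\label{range}
|T_e|<z(\alpha/m)=2u\qquad\text{for every } e\in I_0 .
\end{equation}
Let $S$ be a self-consistent set, and put $r=|S|$. Then $S$ is not coherent. By Lemma \ref{lem_coh} it contains pairs $\{i,j\}$ and $\{j,l\}$ with $Y_i<Y_j<Y_l$. The three indices lie in the same class, so that $\{i,l\}\in I_0$, and
\[
|T_{\{i,l\}}|=|T_{\{i,j\}}|+|T_{\{j,l\}}|\geq 2z(\alpha r/m).
\]
In view of (\ref{range}) we obtain $z(\alpha r/m)<u$, that is, $r/m>a$. This is impossible if $a\geq 1$, and then $\varepsilon=0$. If $a<1$, we have shown that
\[
\varepsilon\leq\sum_{ma<r\leq m}\Pr\bigl(V(\alpha r/m)\geq r\bigr).
\]
For $a\leq x\leq 1$ we have $(1-x)\log(1-x)\geq -x+x^2/2+x^3/6$ and $-\log(1-\alpha x)\geq\alpha x$. Hence
\[
x\log\frac1\alpha+(1-x)\log\frac{1-x}{1-\alpha x}
\geq x\left[\log\frac1\alpha-1+\alpha+\left(\tfrac12-\alpha\right)x+\tfrac16x^2\right]\geq xc ,
\]
where $c>0$. Lemma \ref{lem_count} with $x=r/m$ and $t=\alpha x$ now gives
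\[
\varepsilon\leq\sum_{r>ma}e^{-ncr/m}\leq\frac{e^{-nac}}{1-e^{-2c/g}}\leq\left(1+\frac{g}{2c}\right)e^{-nac},
\]
the last step using $1/(1-e^{-y})\leq 1+1/y$ for $y>0$. $\blacksquare$

\begin{lemma}\label{lem_num}
Let $0<\alpha\leq 0.1$, let $u$, $a$, and $c$ be as in (\ref{uac}), and suppose that $a<1$. Let $n>0$ satisfy $n(n+1)\geq 2m$. Then $n>13.5$, $c>1.4$, and
\begin{equation}\label{key}
nac>5\log n+\log m+4\log(1/\alpha)-\log 24 .
\end{equation}
\end{lemma}

\textbf{Proof:} 1. From $p(u)<\alpha\leq 0.1$ we get $u>1.644$. The ratio $p(u)/p(2u)$ is increasing in $u$, its logarithmic derivative being $2\lambda(2u)-\lambda(u)$. Thus
\[
m=\frac{\alpha}{p(2u)}>\frac{p(u)}{p(2u)}\geq\frac{p(1.644)}{p(3.288)}>98 .
\]
Put $s=\sqrt{2m}>14$ and $n_0=\sqrt{s^2+1/4}-1/2$. Then $n\geq n_0$, and
\begin{equation}\label{n0}
13.5<\tfrac{27}{28}\,s<s-\tfrac12<n_0<s .
\end{equation}
Furthermore, $\log(1/\alpha)-1+\alpha\geq\log 10-0.9>1.4$ and $a\geq 10p(u)$. Hence $c>\bar c(u)>1.4$, where
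\[
\bar c(u)=1.4+4p(u)+\tfrac{50}{3}\,p(u)^2 .
\]

2. We next eliminate $\alpha$ and $n$. Define
\[
G(u)=p(u)\sqrt{2/p(2u)},\qquad H(u)=3.04\,G(u)\,\bar c(u),\qquad
J(u)=3.5\log\bigl(2/p(2u)\bigr)-2.71 ,
\]
and put $\ell=\frac12\log(0.1/\alpha)\geq 0$. Since $s^2=2\alpha/p(2u)$, we have $sa=G(u)/\sqrt{\alpha}$. Because $\frac{27}{28}\sqrt{10}>3.04$, it follows from (\ref{n0}) that
\[
n_0ac\geq H(u)e^{\ell}.
\]
For $n=n_0$ the right-hand side of (\ref{key}) is at most
\[
7\log s+4\log(1/\alpha)-\log 48=3.5\log\bigl(2/p(2u)\bigr)+\ell+\tfrac12\log 10-\log 48\leq J(u)+\ell .
\]
We show in Step 3 that
\begin{equation}\label{HJ}
H(u)>\max\{J(u),25\}\qquad\text{for all } u\geq 1.644 .
\end{equation}
Granting this, $H(u)e^{\ell}\geq H(u)+\ell>J(u)+\ell$, and so (\ref{key}) holds for $n=n_0$. It then holds for all $n\geq n_0$, because the derivative of $nac-5\log n$ with respect to $n$ is at least $(n_0ac-5)/n_0>0$.

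3. The function $G$ is increasing, since $(\log G)'(u)=\lambda(2u)-\lambda(u)$. Also $J$ is increasing, and $\bar c$ is decreasing. On an interval $[u_1,u_2]$ we therefore have $H\geq 3.04\,G(u_1)\bar c(u_2)$ and $J\leq J(u_2)$. The following table, which needs only tabulated values of $\bar\Phi$, proves (\ref{HJ}) on $[1.644,2]$.
\begin{center}
\begin{tabular}{cccccc}
\hline
$u_1$ & $u_2$ & $G(u_1)\geq$ & $\bar c(u_2)\geq$ & $H\geq$ & $J(u_2)\leq$\\
\hline
1.644 & 1.70 & 4.45 & 1.88 & 25.4 & 25.3\\
1.70 & 1.75 & 4.85 & 1.82 & 26.8 & 26.6\\
1.75 & 1.80 & 5.25 & 1.77 & 28.2 & 28.0\\
1.80 & 1.85 & 5.69 & 1.72 & 29.7 & 29.3\\
1.85 & 1.90 & 6.19 & 1.68 & 31.6 & 30.7\\
1.90 & 1.95 & 6.75 & 1.64 & 33.6 & 32.1\\
1.95 & 2.00 & 7.37 & 1.61 & 36.0 & 33.6\\
\hline
\end{tabular}
\end{center}
For $u\geq 2$ use $H\geq H_0$, where $H_0=4.256\,G$. As $G(2)\geq 8.08$, we have $H_0(2)>34>J(2)$. By (\ref{mills}), for $u\geq 2$,
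\[
H_0'(u)=H_0(u)\bigl(\lambda(2u)-\lambda(u)\bigr)\geq 34(u-1/u)\geq 25u,\qquad
J'(u)=7\lambda(2u)\leq 15u .
\]
This proves (\ref{HJ}) on $[2,\infty)$. $\blacksquare$

\textbf{Proof of Theorem \ref{thm_main}:} If $g=2$, the pairs in $I_0$ are disjoint. Their $p$-values are then independent and uniformly distributed, and (\ref{simes}) holds with equality by \cite{S86}.

Let $g\geq 3$. By Theorem \ref{thm_general} it suffices to show that $\varepsilon<\Delta$. If $a\geq 1$, then $\varepsilon=0<\Delta$ by Lemmata \ref{lem_surplus} and \ref{lem_exception}. If $a<1$, then Lemma \ref{lem_num} applies in view of (\ref{gn}). From $g\leq n+1$, $c>1.4$, and $n>13.5$ we obtain
\[
1+\frac{g}{2c}\leq 1+\frac{n+1}{2.8}\leq\frac n2\qquad\text{and}\qquad\frac{4\alpha}{3n}\leq 0.01 .
\]
Lemma \ref{lem_exception}, inequality (\ref{key}), and Lemma \ref{lem_surplus} now give
\[
\varepsilon\leq\frac n2\,e^{-nac}<\frac n2\cdot\frac{24\alpha^4}{n^5m}=\frac{12\alpha^4}{n^4m}\leq\Delta .\qquad\blacksquare
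\]

\section{Appendix: Proofs for Section \ref{appl}}

Both corollaries are trivial if $I_0=\emptyset$, and we assume that $I_0$ is nonempty.

\textbf{Proof of Corollary \ref{cor_closed}:} By Theorem \ref{thm_main}, with probability at least $1-\alpha$ the Simes test based on $(P_e)_{e\in I_0}$ does not reject. On this event the closed procedure rejects no $H_I$ with $\emptyset\neq I\subseteq I_0$. Taking $I$ to be a singleton gives Part 1. Taking $I=D\cap I_0$, whenever this set is nonempty, gives Part 2. $\blacksquare$

\textbf{Proof of Corollary \ref{cor_bh}:} Suppose that $\mathrm{FDP}\geq x$. If $d$ hypotheses are rejected, and $r$ of them are true, then $r\geq xd>0$. Every rejected $p$-value is at most $\alpha d/M$. Hence
\[
P_{(r)}\leq\frac{\alpha d}{M}\leq\frac{r}{m}\cdot\frac{\pi_0\alpha}{x}.
\]
The first claim follows from Theorem \ref{thm_main} applied at level $\pi_0\alpha/x$. If all means are equal, $\mathrm{FDP}$ takes only the values $0$ and $1$, and the second claim is the case $x=1$. $\blacksquare$

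\begin{thebibliography}{99}

\bibitem[Benjamini and Hochberg(1995)]{BH95}
Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{Journal of the Royal Statistical Society, Series B}, 57, 289--300.

\bibitem[Benjamini and Yekutieli(2001)]{BY01}
Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Annals of Statistics}, 29, 1165--1188.

\bibitem[Blanchard and Roquain(2008)]{BR08}
Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. \emph{Electronic Journal of Statistics}, 2, 963--992.

\bibitem[Brascamp and Lieb(1976)]{BL76}
Brascamp, H. J. and Lieb, E. H. (1976). Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Advances in Mathematics}, 20, 151--173.

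\bibitem[Chen et~al.(2015)]{CDP15}
Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Advances in Mathematics}, 280, 643--689.

\bibitem[Chi et~al.(2022)]{CRW}
Chi, Z., Ramdas, A. and Wang, R. (2022). Multiple testing under negative dependence. arXiv:2212.09706.

\bibitem[Dobriban(2026)]{D26}
Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

\bibitem[Goeman and Solari(2011)]{GS11}
Goeman, J. J. and Solari, A. (2011). Multiple testing for exploratory research. \emph{Statistical Science}, 26, 584--597.

\bibitem[Hochberg(1988)]{Hoc88}
Hochberg, Y. (1988). A sharper Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, 75, 800--802.

\bibitem[Hommel(1988)]{Hom88}
Hommel, G. (1988). A stagewise rejective multiple test procedure based on a modified Bonferroni test. \emph{Biometrika}, 75, 383--386.

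\bibitem[Hommel(1989)]{Hom89}
Hommel, G. (1989). A comparison of two modified Bonferroni procedures. \emph{Biometrika}, 76, 624--625.

\bibitem[Lei(2026)]{L26}
Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.

\bibitem[Marcus et~al.(1976)]{MPG76}
Marcus, R., Peritz, E. and Gabriel, K. R. (1976). On closed testing procedures with special reference to ordered analysis of variance. \emph{Biometrika}, 63, 655--660.

\bibitem[Sarkar(1998)]{Sar98}
Sarkar, S. K. (1998). Some probability inequalities for ordered MTP$_2$ random variables: a proof of the Simes conjecture. \emph{Annals of Statistics}, 26, 494--504.

\bibitem[Simes(1986)]{S86}
Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, 73, 751--754.

\bibitem[Su(2018)]{Su18}
Su, W. J. (2018). The FDR-linking theorem. arXiv:1812.08965.

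\bibitem[Wei(2026)]{W26}
Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.

\bibitem[Williams et~al.(1999)]{WJT99}
Williams, V. S. L., Jones, L. V. and Tukey, J. W. (1999). Controlling error in multiple comparisons, with examples from state-to-state differences in educational achievement. \emph{Journal of Educational and Behavioral Statistics}, 24, 42--69.

\bibitem[Yekutieli(2008)]{Y08}
Yekutieli, D. (2008). False discovery rate control for non-positively regression dependent test statistics. \emph{Journal of Statistical Planning and Inference}, 138, 405--415.

\bibitem[Zhang(2026)]{Z26}
Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.

\end{thebibliography}

\end{document}
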